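\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cJ{\mathcal J}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cV{\mathcal V}
\let\ge\geqslant
\let\le\leqslant

\begin{document}

\title[K\"ahler and non-K\"ahler anti-symplectic involutions]
{K\"ahler and non-K\"ahler anti-symplectic involutions on rational 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kharlamov and Shevchishin showed that a rational symplectic 4-manifold with an anti-symplectic involution is equivariantly K\"ahler if it is equivariantly minimal. We treat all deformation classes and find a dichotomy. If the class does not contain a blow-up of a real surface with $K^2=0$ at a set including a real point, then the involution is anti-holomorphic for some K\"ahler structure whenever the symplectic form is K\"ahler at all. Each remaining class contains infinitely many non-K\"ahler involutions of a single projective symplectic manifold. This first happens for ten blow-ups of the plane.
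\end{abstract}

\maketitle

\section{Introduction}
We ask when an anti-symplectic involution of a rational symplectic 4-manifold is the complex conjugation of a K\"ahler structure with the given form.

Without an involution, a deformation between cohomologous forms on a rational 4-manifold can be replaced by an isotopy \cite{M1}, so a form is K\"ahler as soon as its class is (see also \cite{LN}). With an involution, the same argument runs into walls of real codimension one. The issue is whether these walls hide objects that real algebraic geometry does not see. A related question is raised in \cite{H}.

A {\it real symplectic manifold} is a triple $(X,\omega,c)$, where $c$ is an involution with $c^*\omega=-\omega$. It is {\it rational} if $(X,\omega)$ is a symplectic blow-up of $\C P^2$ or $S^2\times S^2$ at a possibly empty collection of balls. We call $(X,\omega)$ {\it K\"ahler} if $\omega$ is compatible with an integrable complex structure. We call $(X,\omega,c)$ {\it K\"ahler} if this structure can be chosen so that $c$ is anti-holomorphic. {\it Deformation equivalence} of triples is generated by isomorphisms and by paths of anti-invariant symplectic forms. We write $K$ for the canonical class and $X^c$ for the fixed set.

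Kharlamov and Shevchishin \cite[Theorem 1.1]{KS} showed that every real rational symplectic 4-manifold is deformation equivalent to a K\"ahler one, and that it is itself K\"ahler if it has no equivariant blow-down. We determine how far the second assertion extends. The first assertion, whose proof is outlined in \cite{KS}, is used only to know that each deformation class contains an algebraic surface.

We say that $(X,\omega,c)$ is of {\it Halphen type} if it is deformation equivalent to the blow-up of a real rational surface $Y$ with $K_Y^2=0$ at a finite invariant set containing at least one real point.

\begin{theorem}\label{A}
Let $(X,\omega,c)$ be a real rational symplectic 4-manifold that is not of Halphen type. Then $(X,\omega,c)$ is K\"ahler if and only if $(X,\omega)$ is K\"ahler. Moreover, if $\omega'$ is cohomologous to $\omega$ and is joined to it by a path of anti-invariant symplectic forms, then $(X,\omega',c)$ is isomorphic to $(X,\omega,c)$.
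\end{theorem}

Both assertions fail in every other deformation class.

\begin{theorem}\label{B}
Let $(X,\omega,c)$ be of Halphen type. Then $\omega$ can be deformed, through anti-invariant symplectic forms, into infinitely many cohomologous forms $\omega_1,\omega_2,\dots$ with the following properties. All $(X,\omega_i)$ are symplectomorphic to one projective surface, the triples $(X,\omega_i,c)$ are pairwise non-isomorphic, and none of these triples is K\"ahler.
\end{theorem}

Halphen type is easy to recognize. Let $D_1$ be a minimal real del Pezzo surface of degree $1$; its real part is $\R P^2\sqcup4S^2$. Then $X$ is of Halphen type exactly when $K^2<0$, the surface $X^c$ is non-orientable, and either $X^c$ has at most four components or $X$ is deformation equivalent to a blow-up of $D_1$ with at least two real centers (see Lemma \ref{cases}). In particular, we obtain the following.

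\begin{cor}\label{C}
If $X^c$ is orientable or empty, then $(X,\omega,c)$ is K\"ahler whenever $(X,\omega)$ is. Every real rational symplectic 4-manifold with $b_2\le10$ is K\"ahler, and non-K\"ahler ones exist for each $b_2\ge11$.
\end{cor}

The condition on $(X,\omega)$ in Theorem \ref{A} is clearly necessary and does not involve $c$. It would always hold if the $(-1)$-curves conjecture for very general blow-ups of the plane were true. We do not address this conjecture (for the recent proof by OpenAI of Nagata's conjecture, which it implies, see \cite{Te}). Nor do we determine all the cohomology classes in which the phenomenon of Theorem \ref{B} occurs.

\section{Tools}
We combine three techniques: (1) Taubes' curves and inflation, as in \cite{M1,KS}; (2) real curves in generic one-parameter families, as in \cite{W}; (3) the braided symplectic tori of Fintushel--Stern \cite{FS3} and Etg\"u--Park \cite{EP}, distinguished by Seiberg--Witten invariants of fiber sums. The walls come from $(-2)$-spheres and $(-1)$-tori. The idea of crossing the former by an Atiyah flop is taken from \cite{KS}. The latter were studied, without an involution, by Shevchishin and Smirnov \cite{SS}.

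We identify $H_2$ with $H^2$. Classes, forms and almost complex structures are called {\it real} if $c^*$ changes their sign, and curves are called {\it real} if they are invariant. A {\it Real} line bundle is one with an anti-linear involution covering $c$. A {\it curve} is reduced and irreducible, and a {\it cycle} is a positive combination of curves. A {\it nodal curve} is a rational curve whose only singularity is one ordinary node. We use Gromov compactness also for $C^0$-convergent structures \cite{IS}.

Consider the space of real almost complex structures tamed by some symplectic form, and let $\cJ$ be its component containing those tamed by $\omega$. If $\beta$ tames $J\in\cJ$, so does the real form $(\beta-c^*\beta)/2$. If a real class $a$ contains a real form $\beta$ taming $J$, we denote by $[J,a]$ the isomorphism class of $(X,\beta,c)$. By convexity and Moser's argument, it is well defined and locally constant in $J$.

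Let $\cE$ be the set of classes of smoothly embedded spheres with $E^2=KE=-1$. Each of them is represented by a stable map of genus $0$ for every $J\in\cJ$, and distinct ones intersect non-negatively \cite{LL}. The {\it positive cone} is the component of $\{a^2>0\}$ containing $[\omega]$. Hyperplanes orthogonal to integral classes of square $-1$ or $-2$ are locally finite in it. Hence its part $\cC$ where all $E\in\cE$ are positive is an open convex cone. We need the following two results.
\begin{itemize}
\item[(T)] If $A\ne0$ is integral, $\mu=\frac12A(A-K)\ge0$ and $[\omega](K-A)<0$, then for every $J\in\cJ$ there is a $J$-cycle of class $A$ through any $\mu$ points \cite{T,LL,M1}.
\item[(I)] If $\beta$ tames $J$ and $C$ is an embedded $J$-curve with $C^2\ge0$, then for all $t\ge0$ the class $[\beta]+tC$ contains a symplectic form taming $J$ \cite{M2,CPP}.
\end{itemize}

For a curve of geometric genus $g$ and arithmetic genus $p_a$, put
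$$\iota(C)=g-1-KC=C^2+1-g-2(p_a-g).$$
A path in $\cJ$ is {\it generic} if the following moduli spaces over it are cut out transversally: non-real curves, of dimension $2\iota+1$; real curves, of dimension $\iota+1$; non-immersed real curves, of dimension at most $\iota$; and pairs of distinct real curves, of dimension $\iota+\iota'+1$. Generic structures are defined in the same way, with all dimensions lowered by one, and a generic path is required to have generic ends. As usual ({\it cf.} \cite{W}), genericity is achieved by perturbations supported in any invariant open set that meets the curves in question.

For a member of a generic path, all curves have $\iota\ge0$, except for at most one real curve with $\iota=-1$. So its negative curves are exceptional spheres and at most one {\it wall curve}, which is an embedded real $(-2)$-sphere or $(-1)$-torus. A generic structure has no wall curve.

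\begin{lemma}[Nakai--Moishezon criterion along a path, {\it cf.} \cite{KS,Z}]\label{NM}
Let $J$ be a member of a generic path. Every $a\in\cC$ that is positive on the wall curve of $J$, if there is one, contains a symplectic form taming $J$.
\end{lemma}

\begin{proof}
Such classes form an open convex cone $\cC'$, and they are positive on all $J$-curves. The classes of taming forms also form an open convex cone, so it suffices to show that its closure contains every rational class of $\cC'$. Pass to an integral multiple $A$ with $A-K\in\cC'$. By the dimension formulas and Sard's theorem, we can choose $\mu=\frac12A(A-K)$ points so that no $J$-curve $C$ contains more than $\max(\iota(C),0)$ of them. The cycle $\sum m_iC_i$ given by (T) then satisfies
$$\sum m_iC_i(A-K)=2\mu\le\sum2\max(\iota(C_i),0).$$
Every term on the left is positive. If $\iota(C_i)>0$, then $C_i^2\ge0$, and the $i$-th term is at least $C_i(C_i-K)\ge2\iota(C_i)$, with equality only if $C_i$ is embedded. Hence all $C_i$ are embedded and have $C_i^2\ge0$. By (I), each of them lies in the closure of the taming cone.
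\end{proof}

\begin{lemma}[Local models]\label{model}
Let $C$ be a real embedded or nodal $J$-curve. Let $U$ be a complex surface with a real structure containing a copy of $C$, and suppose that the two normal bundles $\cO(C)|_C$ are topologically isomorphic as Real bundles. Then an arbitrarily $C^0$-small real deformation of $J$, keeping $C$ holomorphic, makes a neighborhood of $C$ equivariantly biholomorphic to a neighborhood of $C$ in $U$.
\end{lemma}

\begin{proof}
The isomorphism extends to an equivariant diffeomorphism of neighborhoods whose differential along $C$ is complex linear. Near a node we use coordinates in which the branches are the axes, and get complex linearity up to an arbitrarily small error. On a thin neighborhood the transported complex structure is $C^0$-close to $J$. We interpolate linearly between the Cayley transforms of the two structures, using an invariant cut-off function. Both structures preserve $TC$, hence so do the intermediate ones.
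\end{proof}

The next statement is the gluing theorem at a regular stable map (see \cite[Appendix B]{P} and \cite{Si}), combined with the fact that the inverse $1/j$ of the $j$-invariant is a coordinate at the boundary point of $\overline{\cM}_{1,1}$.

\begin{theorem}[Smoothing a node]\label{glue}
Let $J_{\lambda,z}$, $(\lambda,z)\in\R^p\times\R^e$, be a smooth family of tamed structures, and let $C$ be a nodal $J_{0,0}$-curve with $e=2+2KC\in\{0,2\}$. Suppose that the normalization of $C$ is regular in the family $J_{0,z}$. Then $(\lambda,z,T)\mapsto(\lambda,1/j(T))\in\R^p\times\C$ is a local homeomorphism at $(0,0,C)$ on the parametric moduli space of stable maps of genus one.
\end{theorem}

For $e=0$, regularity is automatic \cite{HLS}. For $e=2$ and real $C$, the cokernel is the sum of an invariant and an anti-invariant line, so the directions $z$ can be chosen equivariantly. A generic path supplies the invariant one. The homeomorphism is then equivariant, and real curves correspond to real values of $1/j$. Note also that embedded tori which converge to $C$ as cycles converge to it as stable maps. Indeed, if the genus went into a constant component, the two branches at the node would still intersect. This has two consequences.
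\begin{itemize}
\item[(G1)] Real curves with $C^2=KC=0$ over a generic path form a topological 1-manifold. So do real curves with $C^2=-KC=1$ for a generic structure. The tori on the two sides of a nodal curve have opposite signs of $1/j$, and are smoothly isotopic.
\item[(G2)] Up to equivariant symplectic isotopy, a small real smoothing of $C$ depends only on the sign of $1/j$. It does not depend on the family, and it does not change when $J$ varies among real $\omega$-tame structures for which $C$ is holomorphic.
\end{itemize}
For (G2), one includes all the parameters involved in $\lambda$. The real curves with a given sign then form a half-ball in each chart.

We now recall an invariant of tori. Let $W$ be the complement of a neighborhood of a smooth fiber in the rational elliptic surface. It is simply connected, it contains a cusp neighborhood, and every orientation-preserving diffeomorphism of $\partial W$ extends over $W$ \cite[\S8.3]{GS}. For a symplectic torus $T\subset X$ with $T^2=0$, let $Z(T)$ be obtained by replacing a neighborhood of $T$ with $W$. It is a simply connected symplectic manifold with $b^+=3$, hence of simple type. Both pieces have $b_1=0$, so $H_2(\partial W)$ injects into $H_2(Z(T))$. We put
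$$\nu(T)=\sum_{\mathfrak s}|SW_{Z(T)}(\mathfrak s)|.$$
This number depends only on the oriented diffeomorphism type of $(X,T)$. We use the following formulas for the Seiberg--Witten polynomial.
\begin{itemize}
\item[(S1)] A logarithmic transformation of multiplicity $d$ along an essential fiber $\Phi$ of a cusp neighborhood multiplies it by $\sum_{i=0}^{d-1}\exp((d-1-2i)\Phi/d)$. A blow-up multiplies it by $\exp(E)+\exp(-E)$ \cite{FS1}.
\item[(S2)] Let $\Lambda\subset S^3$ be a two-component link with meridians $m_1,m_2$, and glue two copies of $W$ to the product of $S^1$ with its exterior. The polynomial of the result is the symmetrized Alexander polynomial $\Delta_\Lambda(t_1,t_2)$, where $t_i=\exp(2[S^1\times m_i])$ \cite{FS2}.
\end{itemize}

\begin{lemma}[Tori near a multiple torus]\label{cable}
Let $J_n\to J$ in $C^\infty$, and let embedded $J_n$-tori $T_n$ converge to $dC$, where $C$ is an embedded $J$-torus with $C^2=0$. Then $\nu(T_n)\le d\,\nu(C)$ for large $n$.
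\end{lemma}

\begin{proof}
The case $d=1$ is clear. For $d>1$ we use Taubes' rescaling argument \cite{T}, passing to subsequences freely. The limit stable map is an unramified covering $\pi:\tilde C\to C$, with deck group $G$. So $T_n$ is the image of the graph of a section $\xi_n$ of the pulled-back normal bundle, and $\xi_n\to0$ in $C^\infty$. Let $V$ be the kernel of the pulled-back normal Cauchy--Riemann operator.

For $g\ne1$ in $G$, the section $\xi_n-g\xi_n$ is a non-zero difference of two solutions of the same equation. It therefore satisfies a linear equation that converges to the one defining $V$. After normalization, it converges to a non-zero element of $V$ whose mean over $\langle g\rangle$ is zero. Thus $G$ acts faithfully on $V$. The bundle has degree $0$, so non-zero elements of $V$ have no zeros. Hence $\dim V\le2$, and if $\dim V=2$ then evaluation gives $V$ a $G$-invariant orientation. In either case $G$ is cyclic and acts freely on $V\setminus0$.

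Subtract from $\xi_n$ its mean over $G$ and divide by $\max_g\|\xi_n-g\xi_n\|$. The result converges to some $v\in V\setminus0$. Since $v-gv$ has no zeros for $g\ne1$, linear interpolation gives an isotopy from $T_n$ to the image of a small multiple of $v$. Complete $v$ to a frame on which $G$ acts by rotations. This presents a neighborhood of $C$ as $(\tilde C\times D^2)/G$, a torus fibration with one fiber of multiplicity $d$ and with $T_n$ as a regular fiber. So $Z(T_n)$ is obtained from $Z(C)$ by a logarithmic transformation of multiplicity $d$ in $W$, and (S1) applies.
\end{proof}

Finally, we explain how a real curve in an even class has two sides. A {\it probe} is a path $\gamma$ with $\gamma(1)=c\gamma(0)$; a real point is a constant probe. Let $L$ be a Real line bundle, and let $T$ be a real embedded or nodal curve of class $2c_1(L)$.

Since $H^1(X)=0$, two Real structures on a line bundle differ by a factor $e^h$ with $h+\overline{h\circ c}=0$, and multiplication by $e^{h/2}$ identifies them. Thus $\cO(T)\cong L^2$ as Real bundles, and $T$ is the zero set of a Real section $\sigma_T$ of $L^2$. Along a probe $\gamma$ missing $T$, choose a continuous square root $\rho$ of $\sigma_T$. Then $\rho(1)=\pm\overline{\rho(0)}$. We say that $T$ {\it separates} two probes if their signs differ.

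Another identification with $L^2$ multiplies $\sigma_T$ by plus or minus the square of a Real function, so separation is well defined. It is invariant under homotopy of probes in $X\setminus T$. Two nearby real points on opposite sides of an arc of $T\cap X^c$ are separated.

\begin{lemma}[Separation in a limit]\label{sep}
Let $U$ be an invariant regular neighborhood of a real embedded or nodal curve $D$, and let $T\subset U$ be homologous to $dD$ in $U$. If $d=1$, then $T$ and $D$ separate the same pairs of probes in $X\setminus U$. If $d$ is even, then $T$ separates no such pair.
\end{lemma}

\begin{proof}
Line bundles trivialized outside $U$ are classified by $H^2(X,X\setminus U)=H_2(U)$, and $H^1(X,X\setminus U)=H_3(U)=0$. So the argument above, with $h=0$ outside $U$, gives a Real isomorphism $\cO(T)\cong\cO(D)^d$ taking $\sigma_T$ to $\sigma_D^d$ outside $U$. For even $d$, this section has the Real square root $\sigma_D^{d/2}$.
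\end{proof}

\section{Proof of Theorem \ref{A}}
We first list the deformation classes in question and find their wall tori.

\begin{lemma}\label{cases}
If $X$ is not of Halphen type, then up to deformation one of the following holds:
\begin{enumerate}
\item $X^c$ is orientable or empty;
\item $K^2\ge0$;
\item $X$ is a blow-up of a minimal real conic bundle with $2m\ge10$ singular fibers;
\item $X$ is a blow-up of $D_1$ with at most one real center.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (1) and (2) fail. By \cite{KS} and the classification of real rational surfaces (see \cite{DK}), $X$ is deformation equivalent to a blow-up, at distinct points, of a surface $S$ of one of three kinds: $\C P^2$, $D_1$, or a minimal surface with orientable real part and even $K_S^2$. The plane blown up at an invariant pair of points is a quadric blown up at a real point, so we may discard $\C P^2$.

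If $S=D_1$, then either (4) holds, or there are two real centers and $X$ is of Halphen type. In the third case there is a real center, because $X^c$ is non-orientable. If $K_S^2<0$, then (3) holds. Otherwise there are at least $K_S^2$ other centers. As $K_S^2$ is even, they contain an invariant subset of exactly $K_S^2$ points, and blowing it up gives the surface $Y$ required for Halphen type.
\end{proof}

This also gives the description of Halphen type in the Introduction, because $D_1$ is the only minimal model with $K^2\ge0$ and more than four real components.

In case (4) we write $P$ for the pull-back of $-K_{D_1}$, $E_0$ for the exceptional class of the real center if there is one, and $E_i,E_i'$ ($i\ge1$) for those of the conjugate pairs.

\begin{lemma}\label{tori}
In cases {\rm(1)--(3)}, no wall curve is a torus. In case {\rm(4)}, a wall torus has one of the classes $B_i=P-E_i-E_i'$, and any $a\in\cC$ is positive on all but at most one of them.
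\end{lemma}

\begin{proof}
Let $B$ be a wall torus, so that $B^2=-1$ and $KB=1$. At this moment all rational curves have $KC\le-1$. Hence every $E\in\cE$ is represented by an embedded sphere, and $BE\ge0$.

(1) Modulo $2$, $B^2$ is the number of one-sided components of $B\cap X^c$ in $X^c$, which is zero.

(2) By (T), the class $K+B$ has positive area. Its square is $K^2+1>0$, so it lies in the positive cone. The class $-K$ is effective on an algebraic model, so it lies in the closure of that cone. But $-K(K+B)=-K^2-1<0$.

(3) Write $B=-xK_S+yf-\sum z_iE_i$, where $S$ is the conic bundle, $f$ is its fiber, and the sum is over all centers. Since $E_i$ and $f-E_i$ belong to $\cE$, we have $0\le z_i\le2x$. Then
$$2x-1=B^2+2xKB=(2m-8)x^2+\sum z_i(2x-z_i)\ge2x^2,$$
which is impossible.

(4) Write $B=xP-z_0E_0-\sum_{i\ge1}z_i(E_i+E_i')$ with integers $z_i\ge0$, and put $s=\sum_{i\ge1}z_i$. From $KB=1$ we get $x=z_0+2s-1$. If $s=0$, then $B^2=-1$ forces $B=-E_0$, which has negative area. If $s\ge1$, then $x^2+1\le z_0^2+2s^2$, that is, $z_0(2s-1)+(s-1)^2\le0$. So $z_0=0$ and $s=1$. Finally, for $i\ne l$ the class $B_i+B_l$ has square $0$ and is positive on $P$, so $a(B_i+B_l)>0$.
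\end{proof}

\begin{theorem}\label{unique}
If $X$ is not of Halphen type and $a\in\cC$ is real, then $[J,a]$ is the same for all generic $J\in\cJ$.
\end{theorem}

\begin{proof}
Call an embedded real $(-2)$-sphere or $(-1)$-torus an {\it obstruction} if $a$ is non-positive on it. Join two generic structures by a generic path $J_t$. By Lemma \ref{NM}, $[J_t,a]$ is defined and locally constant outside the closed set of times at which there is an obstruction. Let $J_*$ be the structure at such a time, and $B$ its obstruction.

Only finitely many classes can carry obstructions near $J_*$. Indeed, their orthogonal hyperplanes meet the segment from $a$ to a fixed taming class. Suppose that obstructions of class $B'$ and genus $g=KB'$ converge to a stable $J_*$-map. Its components other than $B$ have $KC\le-1$ if they are rational, and $KC\le0$ otherwise.

If $B$ is a sphere, this forces $g=0$ and $B'=B$. So in this case all obstructions in some $C^0$-neighborhood $\cV$ of $J_*$ have class $B$. If $B$ is a torus, it forces $g=1$, and along the path $B'=B$ by Lemma \ref{tori}. By transversality, the exceptional times are isolated. It remains to compare the two sides of $J_*$.

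We may first deform $J_*$ while keeping $B$ holomorphic. Along such a deformation, $B$ is the only cycle in its class, and its normal operator is injective, with one-dimensional real cokernel. So the nearby structures carrying a curve of class $B$ form a hypersurface, and the deformation can be pushed off to either side. The resulting two paths carry no stable map of class $B$ and genus at most one. This is an open condition, so they can be made generic.

\smallskip
{\it Crossing a sphere.} The reflection $s_B$ is induced by a diffeomorphism and fixes $K$, so $b=s_B(a)$ is a real class in $\cC$. If $aB<0$, then $bB>0$, and Lemma \ref{NM} gives a real form $\beta$ of class $b$ taming $J_*$. In that case we shrink $\cV$ so that $\beta$ tames all its members.

By Lemma \ref{model}, we can deform $J_*$ within $\cV$ so that a neighborhood of $B$ becomes the minimal resolution of $x^2+y^2\pm z^2=0$. The sign is $+$ if $B$ has no real point, and $-$ otherwise. Insert the family $x^2+y^2\pm(z^2+u)=0$, for small real $u$, interpolating the structures equivariantly on a collar. After the base change $u=s^2$, the family has Atiyah's simultaneous resolution \cite{A}. The resolution is real, because the quadratic form in $x,y,z,s$ has positive discriminant.

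We obtain a path $I_s$ in $\cV$. It is transversal to the wall, since the normal bundle of $B$ in the resolved threefold is $\cO(-1)\oplus\cO(-1)$. For $s\ne0$, the structures $I_s$ and $I_{-s}$ are identified by an equivariant diffeomorphism acting on cohomology as $s_B$. Take a generic $J_+$ near $I_s$, and let $J_-$ be the corresponding structure near $I_{-s}$. Then $[J_\pm,a]=[J_\mp,b]$. If $aB=0$, then $b=a$. If $aB<0$, then both right-hand sides are represented by $\beta$. In either case $[J_+,a]=[J_-,a]$. The pushed-off paths lie in $\cV$ and so meet no obstruction. This settles the case of a sphere.

\smallskip
{\it Crossing a torus.} We are in case (4), say with $B=P-E_1-E_1'$. By Lemma \ref{tori} and the preceding case, $[J,a]$ does not change along a generic path that carries no real curve of class $B$. It suffices to join the two sides by such a path, up to an equivariant diffeomorphism preserving $a$.

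The classes $E_0,E_i,E_i'$ are represented by disjoint $J_*$-spheres. As in Lemma \ref{model}, make the structure near each of them that of $\cO(-1)$, with $B$ a fiber where it meets them. Blow them down. We get a real almost complex manifold $(S,J)$, integrable near the centers, and a real torus $T$ of class $P$ through the non-real centers $p$ and $c(p)$. The real integral classes of $S$ are the multiples of $P$, and $S^c=\R P^2\sqcup4S^2$.

The structure $J$ is tamed. To see this, let $\beta$ be a taming form upstairs. Near each of the spheres there is a K\"ahler form $dd^c(\lambda\log|z|^2+f([z])+|z|^2)$ with the same restriction to the sphere as $\beta$. It equals $\beta+d\alpha$ with $\alpha=O(|z|)$. For a cut-off function $\chi$ with $|d\chi|\le\epsilon/|z|$, the form $\beta+d(\chi\alpha)$ is taming. Replacing the potential near $z=0$ by its regularized maximum with $|z|^2-\mathrm{const}$ gives a taming form on $S$.

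Perturb $J$ away from $T$ and the centers to make it generic for curves of class $P$. A real cycle of class $P$ is a single curve, because $P^2=1$ while $P(D+cD)$ is even for every curve $D$. By (G1), these curves form a compact 1-manifold $\cM$. Two of them have intersection number $1$, so they share no non-real point, and their nodes are real. Hence their non-real points form a closed topological hypersurface $H$ in $S\setminus S^c$.

At a smooth curve, the tangent line of $\cM$ is spanned by a Real normal field $v$. It has exactly one zero, which lies on a one-sided real component. So along the curve $H$ is smooth and is co-oriented by $iv$.

We claim that the component of $T$ in $\cM$ contains a torus $T'$ with connected real part. If it contains a nodal curve, a smoothing with $1/j<0$ will do. Otherwise, if the claim fails, it is a circle of tori each having one one-sided and one two-sided real component. The two-sided components move with nowhere vanishing normal speed. They give a covering of a component of $S^c$ by a torus or a Klein bottle, which is impossible.

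The surface $T'\setminus S^c$ is connected, and $c$ takes $iv$ to $-iv$. Therefore a point just off $T'$ on one side of $H$ can be joined, in $S\setminus(S^c\cup H)$, to the conjugate of a point just off $T'$ on the other side. By the Jordan--Brouwer theorem, $H$ has exactly two local sides everywhere. So this property can be carried along a path in $H$, and its conjugate, from $T'$ to $p$. Let $p_\pm$ be points near $p$ on the two sides of $H$. Then $p_+$ is joined to $c(p_-)$ by a path in $S\setminus(S^c\cup H)$, which we may take to miss the other centers.

Moving the center from $p_-$ to $p_+$ crosses the wall of $B$ transversally. So the blow-ups with centers $p_\pm,c(p_\pm)$ represent its two sides. Choose an equivariant isotopy $\varphi_s$ of $S$ that moves $p_+$ along the above path and is the identity near the other centers. We can arrange that $d\varphi_s$ is complex linear at $p_+$ and that $\varphi_1$ is holomorphic near $p_+$. A $C^0$-small change, trivial for $s=0,1$, makes $\varphi_s^*J$ equal to $J$ near $p_+$ and $c(p_+)$. By compactness, there is still no real curve of class $P$ through $p_+$. Blowing up gives the required path in $\cJ$. The lift of $\varphi_1$ identifies its end with the blow-up at $p_-$, $c(p_-)$. On cohomology this lift only exchanges $E_1$ and $E_1'$, so it preserves $a$.
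\end{proof}

Theorem \ref{unique} contains the second assertion of Theorem \ref{A}. Together with the next lemma, it also gives the first assertion and the positive statements of Corollary \ref{C}.

\begin{lemma}
If $(X,\omega)$ is K\"ahler, or if $K^2\ge0$, then $a=[\omega]$ contains a real K\"ahler form for some integrable structure in $\cJ$.
\end{lemma}

\begin{proof}
By \cite{KS}, $\cJ$ contains an integrable $J$. Its Kuranishi space is smooth and carries a real structure, whose real locus is not covered by countably many proper analytic subsets. So there is a small real deformation $J'$ such that each class effective for $J'$ is effective over the whole Kuranishi space. By the Nakai--Moishezon criterion \cite{B}, it suffices to find one small complex deformation of $J$ for which $a$ is K\"ahler. Then $a$ is K\"ahler for $J'$, and we average the form.

A suitable small deformation is a quadric or a blow-up of $\C P^2$ at very general points. On it every class of $\cE$ is a $(-1)$-curve, and if $K^2\ge0$ there are no other negative curves \cite{N,LL}. This settles the case $K^2\ge0$.

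Now let $K^2<0$, and let $I$ be a complex structure compatible with $\omega$. After a small deformation, which keeps $a$ K\"ahler, $(X,I)$ is a blow-up of $\C P^2$ at distinct points. Its exceptional classes belong to $\cE$. So our deformation of $J$ is also a blow-up of $\C P^2$ with these same exceptional classes. Move its centers slightly into very general position. By semicontinuity, every class effective on the resulting surface is effective for $I$, and so $a$ is positive on it.
\end{proof}

\section{Proof of Theorem \ref{B}}
We shall move a real center of blow-up across a knotted torus. When the blow-up is large, this cannot be undone. To detect it, we count the knotted tori that separate the exceptional sphere from an anticanonical curve of $Y$.

Let $X$ be the blow-up of $Y$ with exceptional classes $E=E_1,E_2,\dots,E_r$, the first center being real. Let $F$ be the pull-back of $-K_Y$.

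We first deform $Y$ into a Halphen surface. After a small real deformation, $Y$ is, over $\C$, the blow-up of nine points on a unique smooth cubic $C$. Moving one point along $C$ shows that the class of $\cO(C)|_C$ defines a submersion from the Kuranishi space to the torus $\operatorname{Pic}^0(C)\cong(\R/\Z)^2$. This map is equivariant, hence a submersion on real loci. Points of order a power of $2$ are dense in the real locus of the target. So we may assume that $\cO(C)|_C$ has order $m$, a power of $2$. Then $|mC|$ is a real elliptic fibration, obtained from a rational elliptic surface by one logarithmic transformation of multiplicity $m$. We put $k=4m$.

Let $h$ be the pull-back of a real ample class of $Y$, and put
$$a=h-k(hF)\sum E_i+\lambda F$$
with a large integer $\lambda$. Then
\begin{equation}\label{class}
aE_i=k\,aF,\qquad a^2>2(aF)^2.
\end{equation}
The class $a$ is ample on a very general complex deformation of $X$. Indeed, there $F$ is nef, and the only curves orthogonal to it are $C$ and the $E_i$, on which $a$ is positive. For some value of $\lambda$ the class $a$ is big, hence negative on only finitely many curves. Increasing $\lambda$ makes it positive on all curves. In particular, $a\in\cC$.

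We call a structure or a path {\it almost generic} if it satisfies the genericity conditions except for curves of classes $F$ and $2F$, which are only required to be embedded or nodal.

\begin{lemma}\label{deg}
Let $J$ be a member of an almost generic path, tamed by a form of class $a$. Then every connected cycle of class $lF$, $1\le l\le k$, is a multiple of an embedded torus or of a nodal curve. The class $E$ is represented by an embedded real sphere.
\end{lemma}

\begin{proof}
Every curve $D$ has $FD\ge0$. Otherwise $D^2\in\{-1,-2\}$, and $D$ is orthogonal to $w=a+tF$ for some $t>0$. The Cauchy--Schwarz inequality in $w^\perp$ then gives $(FD)^2\le2(Fw)^2/w^2<1$, by \eqref{class}.

So all components of a cycle of class $lF$ or $E$ lie in $F^\perp=K_Y^\perp\oplus\langle E_1,\dots,E_r\rangle$. Here $K_Y^\perp$ is even and negative semi-definite, with radical $\Z F$. A component of square $0$ is disjoint from all the others, so it is the only component of a connected cycle. It has arithmetic genus one, and is embedded or nodal. The classes of square $-1$ in $F^\perp$ are $l'F\pm E_i$. Among them only the $E_i$ belong to $\cE$, since $(l'F+E_i)E_i<0$.

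Suppose that $lF=nB+\sum n_iE_i$, where $B$ is the wall curve and $n>0$. If $B$ is a sphere, multiplication by $K$ gives $n_i=0$, which is absurd. If $B$ is a torus, then $B=l'F-E_i$ with $l'=l/n\le k$, and $aB\le0$ by \eqref{class}. This proves the first assertion.

Multiplication by $K$ also shows that a reducible stable map of genus $0$ in class $E$ has the form $E_i+nB$, with $B$ a wall sphere and $n>0$. Then $aB=0$, which is again impossible.
\end{proof}

The sphere $E$ has a circle of real points, because $E^2$ is odd. Fix a number $N$, and call a curve of class $kF$ {\it knotted} if $\nu>N$. For a nodal curve we mean the value of $\nu$ on its smoothings. Let $J$ be almost generic and tamed by a form of class $a$. Let $\gamma$ be a probe contained in a union of $J$-curves of classes $F$ and $2F$. Curves of class $kF$ miss both $\gamma$ and $E$. We denote by
$$\delta(J,\gamma)\in\Z/2$$
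the number modulo $2$, if it is finite, of real knotted $J$-tori that separate $\gamma$ from the real points of $E$.

\begin{lemma}\label{inv}
Let $(J_s,\gamma_s)$, $s\in[0,1]$, be an almost generic path of structures tamed by a form of class $a$, with probes as above. Suppose that, whenever $s_n\to s$, no limit of real knotted $J_{s_n}$-tori meets $\gamma_s$. Then $\delta(J_0,\gamma_0)$ and $\delta(J_1,\gamma_1)$ are defined and equal.
\end{lemma}

\begin{proof}
By (G1), the real curves of class $kF$ over the path form a 1-manifold on which $\nu$ is locally constant. By Lemma \ref{sep}, the knotted ones that separate $\gamma_s$ from $E$ form an open and closed subset. It suffices to show that this subset is compact.

Otherwise, by Lemma \ref{deg}, it contains tori converging to $dD$ with $d>1$. Since $F$ is primitive, $d$ divides $k$, and so $d$ is even. The real curve $D$ misses $E$, and by assumption it misses $\gamma_s$. By Lemma \ref{sep}, tori close to $dD$ do not separate the two probes, a contradiction.
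\end{proof}

Let $\beta$ be a real form of class $a$ in our deformation class, and let $C$ be a real $\beta$-symplectic torus of class $F$ with $k\nu(C)\le N$. For a probe $\gamma\subset C$, put $\delta(C,\gamma)=\delta(J,\gamma)$, where $J$ is any almost generic $\beta$-tame structure for which $C$ is holomorphic. A limit meeting $\gamma$ could only be $kC$, and Lemma \ref{cable} excludes this. So, by Lemma \ref{inv}, $\delta(C,\gamma)$ is well defined and is invariant under equivariant symplectic isotopy of $(C,\gamma)$. We say that $C$ {\it has value} $\varepsilon$ if $\delta(C,\gamma)=\varepsilon$ for all probes $\gamma\subset C$.

\begin{lemma}\label{value}
Consider an arc in the 1-manifold of real curves of class $F$ over a generic path of $\beta$-tame structures. If one torus on the arc satisfies $k\nu\le N$ and has value $\varepsilon$, then so do all the others.
\end{lemma}

\begin{proof}
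By (G1), $\nu$ is constant on the arc, so we only have to pass a nodal curve $C_0$. We do it inside an elliptic fibration, which knotted tori cannot enter.

The normal bundle of $C_0$ has degree $0$. It is obtained from the trivial Real bundle on the normalization by a gluing constant, which is real if the branches at the node are real, and of modulus one otherwise. This constant can be deformed to $\pm1$. So the normal bundle is topologically the flat Real bundle associated with a real unramified double covering $\tilde C\to C_0$, possibly disconnected.

Take the versal deformation of $\tilde C$, with real smoothing parameters $q_1,q_2$ at its two nodes, exchanged by the deck involution. This involution acts freely on the total space. Let $U_q$ be the quotient of the part lying over $q_1+q_2=q$. It is a smooth surface, real for real $q$, and it is fibered by irreducible curves of arithmetic genus one. The curve $C_q\subset U_q$ over $q_1=q_2$ is a smoothing of $C_0$, and $1/j(C_q)$ changes sign with $q$. The anti-invariant function $q_1-q_2$ shows that $C_0\subset U_0$ has the required normal bundle.

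By Lemma \ref{model}, we can implant a neighborhood of $C_0$ in $U_0$ into $X$, and then deform it to $U_q$ for small real $q$. We get a path $I_q$, $|q|\le\epsilon$, of real $\beta$-tame structures. For small $\epsilon$, a fixed regular neighborhood $U$ of $C_0$ contains all the $C_q$ and is covered, for each $q$, by fibers of the model. These are $I_q$-curves of class $F$ or $2F$. Perturb the path outside the fibered regions to make it almost generic. Curves of class $kF$ miss $U$, so Lemma \ref{inv} applies to any homotopy of probes in $U$.

Both $C_{\pm\epsilon}$ are connected, and their fundamental groups map onto $\pi_1(U)$. So every probe in one of them is homotopic in $U$ to a probe in the other. Hence if one has value $\varepsilon$, so does the other. By (G2), they are equivariantly symplectically isotopic to the tori on the two sides of $C_0$ in the given arc.
\end{proof}

Next we construct real tori with large $\nu$.

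\begin{lemma}\label{braid}
Fix a real K\"ahler form on $Y$ and a component of $Y^c$. There are real symplectic tori $T_n\subset Y$ of class $kF$, meeting this component, such that $\nu(T_n)\to\infty$. Here $\nu$ is computed after blowing up $r$ points outside $T_n$.
\end{lemma}

\begin{proof}
A general point of the component lies on a smooth real fiber $\Phi$, of class $mF$. A neighborhood of $\Phi$ is equivariantly diffeomorphic to $\Phi\times D^2$, with complex conjugation on $D^2$. Dividing $\Phi$ by the real circle through the chosen point gives a map $y:\Phi\to\R/\Z$ that vanishes on this circle and satisfies $y\circ c=-y$. Define four-point sets $Q(y)\subset\C$ by
$$
Q(y)=\{\pm3,\ \pm ie^{2\pi iy}\},\qquad
Q(y+\tfrac12)=\{-2\pm ie^{2\pi i(2n+1)y},\ 2\pm ie^{2\pi iy}\}
$$
for $|y|\le\frac14$, and smooth the corners by an odd reparametrization. Then $Q(-y)=\overline{Q(y)}$, and $Q$ is the closure of the braid $b_n=\sigma_2\sigma_1^{2n+1}\sigma_3$, which is connected. For small $\epsilon$,
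$$T_n=\{(w,z)\in\Phi\times D^2: z\in\epsilon\,Q(y(w))\}$$
is a real symplectic torus of class $4mF=kF$. It has real points on the given component, since $3\in Q(0)$.

Let $\Lambda_n$ be the union of the closed braid and its axis. The manifold $Z(T_n)$ is obtained from the one in (S2) by a logarithmic transformation of multiplicity $m$ along a fiber parallel to $\Phi$, and by $r$ blow-ups. The variable of the axis is $x=\exp(2\Phi)$. The two classes $[S^1\times m_i]$ are independent, because $H_2(\partial W)$ injects. So there are no cancellations in (S1), and $\nu(T_n)$ is $2^rm$ times the sum of the absolute values of the coefficients of $\Delta_{\Lambda_n}$.

By \cite{Mo}, up to a unit $\Delta_{\Lambda_n}=\det(1-xR_n(t))$, where $R_n$ is the reduced Burau matrix of $b_n$. At $t=-1$ the Burau representation has a fixed line. On the quotient, $\sigma_1$ and $\sigma_3$ act by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and $\sigma_2$ acts by $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. Thus $\operatorname{tr}R_n(-1)=1-2n$, and $\nu(T_n)\ge2n-1$.
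\end{proof}

\begin{lemma}\label{jump}
For every $N$ there are generic $J_+,J_-\in\cJ$ whose real curves of class $F$ are odd in number and are identified with each other, in a way that preserves $\nu$ and has the following property. If $\gamma$ is a probe in such a curve $C$ and $k\nu(C)\le N$, then $\delta(J_+,\gamma)\ne\delta(J_-,\gamma)$.
\end{lemma}

\begin{proof}
Take $T=T_n$ with $\nu(T)>N$, meeting the component of $Y^c$ that contains the first center, and missing the other centers. Choose a real tamed structure $J$ on $Y$ for which $T$ is holomorphic and which is integrable near the other centers. By Lemma \ref{model}, we may assume that near $T$ it is the total space of a non-trivial holomorphic line bundle of degree $0$. Then $T$ is regular, and so it persists under perturbation.

Fix a small ball around a real point of $T$ in that component. Perturb $J$ outside this ball and outside neighborhoods of the other centers. By Baire's theorem, we can make generic both $J$ and its blow-ups, for all positions of the first center in a countable dense set of real points of the ball.

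Let $p$ be a real point of $T$ in the ball. The other $J$-tori of class $kF$ avoid a neighborhood of $p$. Indeed, a cycle of class $kF$ through $p$ has zero intersection with $T$, so it equals $T$, and $T$ is isolated. In this neighborhood, choose points $p_\pm$ of the dense set on the two sides of $T\cap Y^c$. Let $J_\pm$ be the blow-ups with first center $p_\pm$. They belong to $\cJ$ under the identification with $X$ given by moving the centers, and by Lemma \ref{NM} they are tamed by forms of class $a$.

By genericity, no $J$-curve of class $F$ or $kF$ passes through a center. So the curves of these classes are the same for $J$, $J_+$ and $J_-$. Exactly one of them, namely $T$, separates $p_+$ from $p_-$. This gives the assertion on $\delta$.

It remains to count the real $J$-curves of class $F$ on $Y$. Along a generic path on $Y$ there are no wall tori, by case (2) of Lemma \ref{tori}. So $F=-K_Y$ is non-negative on all curves, and at most one negative curve is orthogonal to it. As in Lemma \ref{deg}, a connected cycle of class $F$ is then a single curve. By (G1), the parity of the number of real ones is the same for all generic structures. Near an integrable structure whose only anticanonical curve is smooth, with non-trivial normal bundle, this number is one.
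\end{proof}

\begin{proof}[End of the proof of Theorem \ref{B}]
Consider the real forms of class $a$ that tame structures in $\cJ$. Suppose that they fall into finitely many isomorphism classes. The stabilizer of $a$ in the isometry group of $H^2(X;\Z)$ is finite. So they also fall into finitely many classes under isomorphisms that act trivially on cohomology. Choose a representative of each class and a generic structure tamed by it. Call these structures, and their pull-backs by such isomorphisms, {\it basic}.

For a generic structure, all curves in the classes $lF$ are embedded tori. By compactness and Lemmas \ref{deg} and \ref{cable}, $\nu$ is bounded on those with $l\le k$. So we can choose $N$ such that, for every basic structure, there are no knotted tori and all curves of class $F$ satisfy $k\nu\le N$. All real curves of class $F$ for a basic structure then have value $0$.

Take $J_\pm$ from Lemma \ref{jump}, and real forms $\beta_\pm$ of class $a$ taming them. Join $J_\pm$ to a basic structure by a generic path of $\beta_\pm$-tame structures. By Lemma \ref{deg} and (G1), the real curves of class $F$ over the two paths form compact 1-manifolds $\cM_\pm$. Glue them by identifying the curves of $J_+$ with those of $J_-$.

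The result has an odd number of boundary points over each of the two basic structures. So it contains an arc running from one basic structure to the other. This arc passes between $\cM_+$ and $\cM_-$ an odd number of times. It starts at a curve of value $0$. The value is constant within $\cM_\pm$ by Lemma \ref{value}, and it changes at each passage by Lemma \ref{jump}. So the arc ends at a curve of value $1$, which is a contradiction. Hence there are infinitely many isomorphism classes.

Only finitely many of them are K\"ahler. Indeed, by Matsusaka's theorem a fixed even multiple of $a$ embeds each K\"ahler one as a smooth real surface, with a fixed Hilbert polynomial, in a fixed projective space. These surfaces are parametrized by a semi-algebraic set, which has finitely many components. By Moser's argument, each component gives one isomorphism class.

Finally, each of our forms is deformation equivalent and cohomologous to a K\"ahler form on the very general deformation of $X$, where $a$ is ample. By \cite{M1}, it is isotopic to that form.
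\end{proof}

The plane blown up at $n\ge10$ real points is of Halphen type. This gives the last statement of Corollary \ref{C}.

\end{document}
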